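\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ct}{\widetilde C}

\title{Plane Curves with the Most Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a plane curve of degree $d\leq q/4$ over $\F_q$ containing no rational line has at most $dq\sqrt q/(\sqrt q+1)+1$ rational points. Equality holds only when $q$ is a square, and then exactly for certain unions of Hermitian curves in a pencil. We also show that in degrees $3\leq d\leq q-2$, the only curve attaining the Sziklai bound $(d-1)q+1$ is the Hermitian curve.
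\end{abstract}

\maketitle

\section{Introduction}

This paper gives a sharp bound for the number of rational points on a plane curve over a finite field in terms of its degree, and determines the curves for which the bound is an equality.

Our curves may be singular, reducible or non-reduced. We ask only that they contain no \emph{rational line}, meaning no line defined over the ground field $\F_q$. The main result is as follows.

\begin{theorem}\label{main}
Let $C\subseteq\PP^2$ be a curve of degree $d$ over $\F_q$ containing no rational line. Assume that $d\leq q/3$ and, if $q$ is an odd power of $2$, that $d\leq q/4$. Then
\begin{equation}\label{main bound}
\#C(\F_q)\leq \frac{d}{\sqrt q+1}\,q\sqrt q+1.
\end{equation}
Equality holds if and only if
\begin{enumerate}
\item[(i)] $q=r^2$ for an integer $r$;
\item[(ii)] $d=c(r+1)$ for an integer $c$; and
\item[(iii)] for some distinct $a_1,\dots,a_c\in\F_r$, the curve $C$ is projectively equivalent over $\F_q$ to
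\begin{equation}\label{pencil}
\prod_{i=1}^{c}\left(x_0^{r+1}+x_1^rx_2+x_1x_2^r+a_ix_2^{r+1}\right)=0.
\end{equation}
\end{enumerate}
\end{theorem}

Write $M_q(d)$ for the largest number of rational points on a plane curve of degree $d$ over $\F_q$ containing no rational line. Sziklai \cite{Sziklai} conjectured that
\begin{equation}\label{sziklai}
M_q(d)\leq (d-1)q+1,
\end{equation}
and Homma and Kim \cite{HK1,HK2,HK3} proved this for all $(q,d)\neq(4,4)$. To our knowledge, \eqref{sziklai} has remained the best bound valid for all such curves over all finite fields when $d>\sqrt q+1$, although more is known for smooth curves and for prime fields (\S\ref{earlier}). The bound \eqref{main bound} is smaller than \eqref{sziklai} exactly when $d>\sqrt q+1$. For square $q$, it gives the exact values
\[
M_q\big(c(\sqrt q+1)\big)=c\,q\sqrt q+1\qquad\text{for } 1\leq c\leq (\sqrt q-1)/3.
\]
For instance, $M_{49}(16)=687$, whereas \eqref{sziklai} allows $736$ points.

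The factors in \eqref{pencil} define familiar curves.

\begin{definition}\label{hermitian}
Suppose $q=r^2$. A \emph{Hermitian form} is a polynomial $h=\sum a_{ij}x_ix_j^r$ over $\F_q$ with $a_{ji}=a_{ij}^r$. A \emph{Hermitian curve} is a plane curve defined by a Hermitian form whose matrix $(a_{ij})$ has rank three.
\end{definition}

Every Hermitian curve is projectively equivalent to the Fermat curve of degree $r+1$ and has $r^3+1$ rational points \cite{Hirschfeld}. Among curves reaching the Hasse--Weil upper bound, it has the largest genus \cite{Ihara}, and it is the only one of that genus \cite{Ruck+Stichtenoth}. It also attains the Sziklai bound \eqref{sziklai}. Our second result says that, away from the extreme degrees, nothing else does.

\begin{theorem}\label{optimal}
Let $C\subseteq\PP^2$ be a curve of degree $d$ over $\F_q$ containing no rational line, where $3\leq d\leq q-2$. Then $C$ has exactly $(d-1)q+1$ rational points if and only if $q$ is a square and $C$ is a Hermitian curve.
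\end{theorem}

\subsection{Small degrees and smooth curves}\label{earlier}
An absolutely irreducible plane curve has at most $q+1+(d-1)(d-2)\sqrt q$ rational points \cite{Aubry+Perret}. This improves on \eqref{sziklai} only for $d<\sqrt q+1$. For larger degrees, the main tool is the bound $d(d+q-1)/2$ of St\"ohr and Voloch \cite{Stohr+Voloch}. Over a prime field, and for $d<q$, it applies to reducible curves too, and it is attained in certain degrees \cite{Carlin+Voloch,RVZ}. In general it can fail for \emph{Frobenius nonclassical} curves, whose tangent line at a general point passes through the image of that point under Frobenius.

Hefez and Voloch \cite{Hefez+Voloch} showed that a \emph{smooth} Frobenius nonclassical curve has exactly $d(q+2-d)$ rational points. For singular curves, Borges and Homma \cite{Borges+Homma} showed that this number is a \emph{lower} bound. Thus the difficulty in both of our theorems lies with the singular Frobenius nonclassical curves.

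\subsection{Curves attaining the Sziklai bound}
The number $(d-1)q+1$ is known to be attained in degrees $2$, $\sqrt q+1$ (for square $q$), $q-1$, $q$, $q+1$ and $q+2$; see \cite{HKsecond}. Homma and Kim observed that a smooth curve can attain it in no other degree \cite{HK2}, and the curves in the four largest degrees are studied in \cite{Ferreira+Speziali,HKq+1,HKq,HKq+2}. Fukasawa, Homma and Kim \cite{FHK} pointed out that no singular example was known, and expected singular curves to obey a better bound. Theorem~\ref{optimal} confirms that none attains it for $3\leq d\leq q-2$, so the list of six degrees is complete with no smoothness hypothesis.

\medskip

Some restriction on $d$ is needed in Theorem~\ref{main}, since for large $q$ the curves of degree $q-1$ just mentioned violate \eqref{main bound}. We do not know how far beyond $q/3$ the theorem remains true, nor the exact value of $M_q(d)$ between consecutive multiples of $\sqrt q+1$. A somewhat weaker bound, valid for all $d<q$, is given in Corollary~\ref{all degrees}.

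\medskip

The argument occupies three sections. In Section~\ref{sec: lift}, we lift an arbitrary absolutely irreducible plane curve to a smooth surface in $\PP^2\times\PP^2$ carrying $2(q^2+q+1)$ special lines, so that rational points of the curve become intersections with these lines. Section~\ref{sec: bounds} turns the resulting intersection numbers into bounds that hold whatever the singularities of the curve, and deduces Theorem~\ref{optimal}. Section~\ref{sec: unions} combines these bounds with an inequality of Ihara to prove Theorem~\ref{main}.

We write $p$ for the characteristic of $\F_q$. ``Rational'' always means defined over $\F_q$, and intersection numbers are computed over $\overline{\F}_q$.

\section{Lifting a plane curve to a surface with many lines}\label{sec: lift}

In this section, we attach a smooth surface to each factorization of $q$, and show that every absolutely irreducible plane curve of degree at least two has a well-behaved lift to one of them.

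\begin{notation}\label{surface}
For vectors $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1,y_2)$, let $x\cdot y$ and $x\times y$ be the dot and cross products, and let $x^{\nu}=(x_0^\nu,x_1^\nu,x_2^\nu)$. Given a factorization $q=\mu\nu$ into positive integers, set
\[
\Sigma_\nu=\mathbb V(x\cdot y^{\nu},\ x^{\mu}\cdot y)\subseteq\PP^2\times\PP^2.
\]
Let $\pi$ and $\pi'$ be the first and second projections from $\Sigma_\nu$ to $\PP^2$, and let $H$ and $H'$ be the respective pullbacks of the class of a line.
\end{notation}

\begin{proposition}\label{lift}
Let $C\subseteq\PP^2$ be an absolutely irreducible curve of degree $d\geq2$ over $\F_q$. There are a divisor $\nu$ of $q$ and an absolutely irreducible curve $\Ct\subseteq\Sigma_\nu$, defined over $\F_q$, such that
\begin{itemize}
\item[(i).] $\pi$ maps $\Ct$ birationally onto $C$; and
\item[(ii).] the restriction of $\pi'$ to $\Ct$ has non-zero differential at a general point.
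\end{itemize}
\end{proposition}

As in \cite{Stohr+Voloch}, the proof considers the line joining a point of $C$ to its Frobenius image.

\begin{proof}
Let $K$ be the function field of $C$ over $\F_q$, and let $x=(1,x_1,x_2)\in K^3$ be the generic point of $C$, so that $K=\F_q(x_1,x_2)$. The vector $x\times x^q$ is non-zero. Rescale it to a vector $w$ having $1$ as a coordinate. Then
\[
x\cdot w=x^q\cdot w=0.
\]
Because $C$ is not a line, some coordinate of $w$ is non-constant. So there is a largest power $\nu\geq 1$ of $p$ such that $w=y^\nu$ for some $y\in K^3$. One coordinate of $y$ is $1$, and another is not a $p$-th power, so has non-zero differential.

We claim that $\nu\leq q$. Otherwise, taking the $q$-th root of $x^q\cdot y^\nu=0$ gives $x\cdot y^{\nu/q}=0$. The vectors $y^{\nu/q}$ and $y^\nu$ are linearly independent, since $y$ is non-constant and has $1$ as a coordinate. Hence $x$ is proportional to $y^{\nu/q}\times y^\nu$, whose coordinates are $p$-th powers. This makes $x_1$ and $x_2$ into $p$-th powers, so that $K=K^p$, which is absurd.

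Now put $\mu=q/\nu$. We have $x\cdot y^\nu=0$, and taking the $\nu$-th root of $x^q\cdot y^\nu=0$ gives $x^\mu\cdot y=0$. The closure $\Ct$ of the point $(x,y)$ in $\Sigma_\nu$ has the required properties.
\end{proof}

\subsection{The lines on $\Sigma_\nu$}
For each rational point $P$ of $\PP^2$, written with coordinates in $\F_q$, define two lines in $\PP^2\times\PP^2$ by
\[
E_P=\{P\}\times\mathbb V(P^\mu\cdot y)\qquad\text{and}\qquad E'_P=\mathbb V(x\cdot P^\nu)\times\{P\}.
\]
Let $E=\sum_PE_P$ and $E'=\sum_PE'_P$. Here and below, sums over $P$ run through $\PP^2(\F_q)$.

\begin{lemma}\label{geometry}
With notation as in \ref{surface}, the following hold.
\begin{itemize}
\item[(a).] The scheme-theoretic fibers of $\pi$ and $\pi'$ over a rational point $P$ are $E_P$ and $E'_P$. Every other fiber is supported at exactly one point.
\item[(b).] $\Sigma_\nu$ is a smooth connected surface with canonical class $(\mu-2)H+(\nu-2)H'$.
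\item[(c).] $\deg\pi=H^2=\nu$ and $E_P^2=-\nu$.
\item[(d).] There are linear equivalences $E\sim(q+1)H-\nu H'$ and $E'\sim(q+1)H'-\mu H$.
\end{itemize}
\end{lemma}

\begin{proof}
Exchanging $x$ with $y$ and $\mu$ with $\nu$ exchanges the two projections, so it is enough to treat $\pi$ in (a) and $E$ in (d).

The fiber of $\pi$ over a point $a$ is cut out by $(a^{1/\nu}\cdot y)^\nu$ and $a^\mu\cdot y$. The points $a^{1/\nu}$ and $a^\mu$ of $\PP^2$ coincide if and only if $a$ is rational. In that case the first equation is a multiple of the second, and otherwise the two equations have one common zero. This proves (a).

If $\mu,\nu>1$, the defining equations have differentials $y^\nu\cdot dx$ and $x^\mu\cdot dy$. If $\nu=1$, the first acquires the extra term $x\cdot dy$, and if $\mu=1$, the second acquires the extra term $y\cdot dx$. In each of the three cases the differentials are independent whenever $x,y\neq0$. So $\Sigma_\nu$ is a smooth surface, and it is connected by (a). Its canonical class is given by adjunction, proving (b).

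The equations have bidegrees $(1,\nu)$ and $(\mu,1)$, so $H^2=\nu$. Since $H\cdot E_P=0$ and $H'\cdot E_P=1$, adjunction on the line $E_P$ gives $E_P^2=-2-(\nu-2)=-\nu$. This is (c).

Finally, on $\Sigma_\nu$ the nowhere vanishing vector $y^\nu$ is orthogonal to both $x$ and $x^q$. Hence $x\times x^q=\sigma y^\nu$ for a global section $\sigma$ of $\mathcal O((q+1)H-\nu H')$. The coordinates of $x\times x^q$ cut out the reduced scheme of rational points in $\PP^2$: in the chart $x_0=1$, for example, they generate the ideal $(x_1^q-x_1,x_2^q-x_2)$. By (a), the divisor of $\sigma$ is therefore $E$, which proves (d).
\end{proof}

\begin{example}
The surface $\Sigma_1$ is the blow-up of $\PP^2$ at all its rational points. When $q=4$, the surface $\Sigma_2$ is the supersingular K3 surface of Dolgachev and Kond\=o \cite{Dolgachev+Kondo}, and the lines $E_P$ and $E'_P$ are their two sets of $21$ disjoint rational curves.
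\end{example}

\subsection{Intersection numbers of the lifted curve}
The following notation is used for the rest of the paper.

\begin{notation}\label{curve}
Let $C\subseteq\PP^2$ be an absolutely irreducible curve of degree $d\geq2$ over $\F_q$, and fix $\nu$ and $\Ct$ as in Proposition~\ref{lift}. Let $X$ be the normalization of $C$, which is also the normalization of $\Ct$. Let $N$ be the number of rational points of $C$, and let $n$ be the number of those at which $C$ is smooth. Writing $m_P\geq0$ for the multiplicity of $C$ at $P$, put
\[
s_1=\sum_Pm_P,\qquad s_2=\sum_Pm_P^2,\qquad s'=E'\cdot\Ct,\qquad d'=H'\cdot\Ct.
\]
\end{notation}

\begin{proposition}\label{numbers}
With notation as in \ref{curve}, we have
\begin{equation}\label{linear}
s_1=(q+1)d-\nu d',\qquad s'=(q+1)d'-\mu d,
\end{equation}
\begin{equation}\label{square}
\Ct^2=\frac{d^2-s_2}{\nu},
\end{equation}
and
\begin{equation}\label{counts}
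s_2\geq s_1\geq 2N-n\geq N,\qquad s'\geq\#X(\F_q)\geq n.
\end{equation}
\end{proposition}

\begin{proof}
Since $\pi$ is birational on $\Ct$, we have $H\cdot\Ct=d$. In particular, as $d\geq 2$, the curve $\Ct$ is none of the lines $E_P$ or $E'_P$. By Lemma~\ref{geometry}(a), the number $E_P\cdot\Ct$ is the degree of the divisor cut on $X$ by the maximal ideal of $P$. This is the sum of the multiplicities of the branches of $C$ at $P$, so
\[
E_P\cdot\Ct=m_P.
\]
Now \eqref{linear} follows from Lemma~\ref{geometry}(d).

Away from the rational points of $\PP^2$, the map $\pi$ is proper and bijective, so $\Ct$ is the only curve lying over $C$. Thus $\pi^*C=a\Ct+\sum b_PE_P$ for some integers $a$ and $b_P$. Pushing forward shows that $a=\deg\pi=\nu$. Intersecting with $E_P$ then gives $0=\nu m_P-\nu b_P$. Therefore
\[
\nu\Ct\sim dH-\sum_Pm_PE_P.
\]
The classes $H$ and $E_P$ are pairwise orthogonal, so squaring and using Lemma~\ref{geometry}(c) gives \eqref{square}.

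The first chain in \eqref{counts} holds because $m_P\geq2$ at each of the $N-n$ singular rational points. For the second, the map $X\to\Sigma_\nu$ is defined over $\F_q$, and every rational point of $\Sigma_\nu$ lies on $E'$. So the pullback of $E'$ to $X$ is an effective divisor of degree $s'$ containing $X(\F_q)$. Lastly, each smooth rational point of $C$ gives a rational point of $X$.
\end{proof}

\section{Bounds on the number of points of an irreducible curve}\label{sec: bounds}

The goal of this section is the next theorem, from which we then deduce Theorem~\ref{optimal}. Its first bound is strong when $\nu$ is large, and its second when $\nu$ is small.

\begin{theorem}\label{three bounds}
Let $C$ be an absolutely irreducible plane curve of degree $d\geq2$ over $\F_q$, with notation as in \ref{curve}. Then
\begin{itemize}
\item[(a).] $\displaystyle N\leq \frac{d(q^2+q+1)}{q+\nu+1}$;
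\smallskip
\item[(b).] $\displaystyle N\leq\frac{d\big(d+\nu(q-1)\big)}{\nu+1}=d\left(q-1-\frac{q-1-d}{\nu+1}\right)$ if $\nu<q$;
\smallskip
\item[(c).] $N\geq d(q+2-d)$ if $\nu>1$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\nu=1$, part (b) is the St\"ohr--Voloch bound \cite{Stohr+Voloch}. For $\nu>1$, differentiating $x\cdot y^\nu=0$ shows that the line joining $x$ to $x^q$ is tangent to $C$, so $C$ is Frobenius nonclassical. Part (c) is thus the theorem of Borges and Homma \cite{Borges+Homma}. We include its proof because it is the mirror image of the proof of (b).
\end{remark}

Parts (b) and (c) come from the fact that $\Ct$ is not tangent to the directions killed by either projection.

\begin{lemma}\label{tangency}
If $\nu<q$, then $\Ct^2\geq 2d-\nu d'$. If $\nu>1$, then $\Ct^2\geq2d'-\mu d$.
\end{lemma}

\begin{proof}
Suppose that $\nu<q$, and let $\mathcal L\subseteq\mathcal T_{\Sigma_\nu}$ be the kernel of the differential of $\pi'$. It consists of the vectors tangent to the first factor of $\PP^2\times\PP^2$ that annihilate both equations of $\Sigma_\nu$. Since $p$ divides $\mu$, the equation $x^\mu\cdot y$ imposes no condition. So $\mathcal L$ is the kernel of the surjection
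\[
\pi^*\mathcal T_{\PP^2}\longrightarrow\mathcal O(H+\nu H'),\qquad v\mapsto v\cdot y^\nu.
\]
In particular, $\mathcal L$ is a line bundle of class $3H-(H+\nu H')=2H-\nu H'$.

By Proposition~\ref{lift}(ii), the tangent line to $\Ct$ at a general point is not the fiber of $\mathcal L$. Hence the composition
\[
\mathcal L|_{\Ct}\longrightarrow\mathcal T_{\Sigma_\nu}|_{\Ct}\longrightarrow\mathcal O(\Ct)|_{\Ct}
\]
is a non-zero map of line bundles on the integral curve $\Ct$. Comparing degrees gives the first statement. The second is proved in the same way with the projections exchanged, using Proposition~\ref{lift}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three bounds}]
Eliminating $d'$ from \eqref{linear} and applying \eqref{counts}, we get
\begin{align*}
d(q^2+q+1)=(q+1)s_1+\nu s'&\geq(q+1)(2N-n)+\nu n\\
&=(q+\nu+1)N+(q+1-\nu)(N-n).
\end{align*}
The last term is non-negative, so (a) follows.

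Next, substitute \eqref{square} and $\nu d'=(q+1)d-s_1$ into the first inequality of Lemma~\ref{tangency}. The result is
\begin{equation}\label{refined}
s_2+\nu s_1\leq d\big(d+\nu(q-1)\big)\qquad\text{for }\nu<q.
\end{equation}
Since $s_2\geq s_1\geq N$, this gives (b). The same substitutions turn the second inequality of Lemma~\ref{tangency} into
\[
d(q+2-d)\leq 2s_1-s_2=\sum_Pm_P(2-m_P)\qquad\text{for }\nu>1.
\]
Each summand is at most $1$, and vanishes if $P\notin C$. This gives (c).
\end{proof}

\subsection{Reducible curves}
To pass to arbitrary curves, we use a standard observation.

\begin{lemma}\label{conjugate}
A plane curve of degree $d$ whose equation is irreducible over $\F_q$, but not over $\overline{\F}_q$, has at most $d^2/4$ rational points.
\end{lemma}

\begin{proof}
The curve is a union of at least two distinct Galois conjugate curves, each of degree at most $d/2$. A rational point lies on all of them, so B\'ezout's theorem applies.
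\end{proof}

We can already bound $M_q(d)$ for every $d<q$. For large $q$, the following is stronger than \eqref{sziklai} whenever $\sqrt q+2\leq d\leq q-4$.

\begin{corollary}\label{all degrees}
For $2\leq d<q$, we have $M_q(d)\leq d\big(q+1-\sqrt{q+1-d}\big)$.
\end{corollary}

\begin{proof}
The factor in parentheses increases with $d$, so it suffices to treat a curve that is irreducible over $\F_q$. By Lemma~\ref{conjugate}, we may take it to be absolutely irreducible. Put $\delta=q+1-N/d$. If $\nu\geq\sqrt q$, then Theorem~\ref{three bounds}(a) gives $\delta\geq\sqrt q$, which is enough. If $\nu<\sqrt q$, then $q^2+q+1\leq(q+1)^2-\nu^2$, so (a) gives $\delta\geq\nu$. Moreover, (b) gives $(\nu+1)(\delta-2)\geq q-1-d\geq0$. Hence $(\delta+1)(\delta-2)\geq q-1-d$, and so $\delta^2\geq q+1-d$.
\end{proof}

\subsection{Equality in the Sziklai bound}
We recognize Hermitian curves by means of a theorem of Hirschfeld, Storme, Thas and Voloch.

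\begin{theorem}\label{HSTV}\cite{HSTV}
Let $q\neq4$ be a square. A plane curve of degree $\sqrt q+1$ over $\F_q$ that contains no rational line and has $q\sqrt q+1$ rational points is a Hermitian curve.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{optimal}]
A Hermitian curve has $(d-1)q+1$ rational points. Conversely, suppose that $C$ has this many. Note that $q\geq5$.

If the equation of $C$ had $j\geq2$ irreducible factors over $\F_q$, counted with multiplicity, then applying \eqref{sziklai} to each would leave at most $(d-j)q+j$ rational points, which is too few. Since $d^2/4$ is also too few, Lemma~\ref{conjugate} shows that $C$ is absolutely irreducible. If $C$ had a singular rational point, each of the $q+1$ rational lines through it would contain at most $d-2$ further points of $C$. The total $1+(q+1)(d-2)$ is again too small. So, with notation as in \ref{curve},
\[
s_1=N=(d-1)q+1.
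\]

By \eqref{linear}, we now have $\nu d'=q+d-1$. As $\nu$ divides $q$, it divides $d-1$, and in particular $\nu\leq d-1<q$. Thus Theorem~\ref{three bounds}(b) applies, and says that
\[
0\geq(\nu+1)N-d\big(d+\nu(q-1)\big)=(d-1-\nu)(q-1-d).
\]
Since $d\leq q-2$, this forces $\nu=d-1\geq2$ and $N=\nu q+1$. Parts (a) and (c) of Theorem~\ref{three bounds} become
\[
(\nu q+1)(q+\nu+1)\leq(\nu+1)(q^2+q+1)\qquad\text{and}\qquad \nu q+1\geq(\nu+1)(q+1-\nu).
\]
The first simplifies to $\nu^2\leq q$ and the second to $\nu^2\geq q$. So $q$ is a square, $d=\sqrt q+1$ and $N=q\sqrt q+1$. By Theorem~\ref{HSTV}, the curve $C$ is Hermitian.
\end{proof}

\section{Curves with the most points are unions of Hermitian curves}\label{sec: unions}

In this section we prove Theorem~\ref{main}. We write $r=\sqrt q$, whether or not this is an integer, and
\[
\lambda=\frac{r^3}{r+1}=q-r+1-\frac1{r+1},
\]
so that the bound \eqref{main bound} is $d\lambda+1$. The main step is to show that only a Hermitian component can reach $\lambda$ points per unit of degree.

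\begin{theorem}\label{component}
Let $C$ be a plane curve of degree $d\geq2$ whose equation is irreducible over $\F_q$. Assume that $d\leq q/3$ and, if $q$ is an odd power of $2$, that $d\leq q/4$. If $\#C(\F_q)\geq d\lambda$, then $q$ is a square and $C$ is a Hermitian curve.
\end{theorem}

The plan is to use Theorem~\ref{three bounds} to force $\nu=\mu$ and $d'=d$. Adjunction on $\Sigma_\nu$ then bounds the genus of $X$. Unless $d=r+1$, that genus is too small for the number of points, by the following inequality of Ihara. We recall its short proof.

\begin{lemma}\label{ihara}\cite{Ihara}
Let $X$ be a smooth, absolutely irreducible projective curve of genus at most $G$ over $\F_q$. If $\#X(\F_q)\geq q+1+A$ for some real number $A>0$, then $G>0$ and
\[
A^2\leq G\,(q^2-q+2Gq-A).
\]
\end{lemma}

\begin{proof}
Let $g$ be the genus. By Weil's theorem, there are real numbers $\alpha_1,\dots,\alpha_g$ with
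\[
\#X(\F_q)=q+1+\sum\alpha_i\qquad\text{and}\qquad\#X(\F_{q^2})=q^2+1+2gq-\sum\alpha_i^2.
\]
In particular $g>0$. Since $\#X(\F_{q^2})\geq\#X(\F_q)\geq q+1+A$, we have $\sum\alpha_i^2\leq q^2-q+2Gq-A$. On the other hand, $A^2\leq(\sum\alpha_i)^2\leq G\sum\alpha_i^2$ by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{balanced}
Under the hypotheses of Theorem~\ref{component}, the curve $C$ is absolutely irreducible and, with notation as in \ref{curve}, we have $\nu=r$ and $d'=d$.
\end{lemma}

\begin{proof}
Since $2\leq d\leq q/3$, we have $q\geq7$ and $d/4<\lambda$. So $C$ is absolutely irreducible by Lemma~\ref{conjugate}. Observe that $\nu/r$ is an integer power of $\sqrt p$, and an integer power of $p$ if $q$ is a square.

Suppose that $\nu>r$, so that $\nu\geq\sqrt2\,r$. By Theorem~\ref{three bounds}(a),
\[
\frac{r^3}{r+1}\leq\frac Nd\leq\frac{r^4+r^2+1}{r^2+\sqrt2\,r+1}.
\]
Clearing denominators gives $(\sqrt2-1)r^4\leq r^2+r+1$, which is false for $r^2\geq7$.

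Suppose instead that $\nu<r$. Then $\nu\leq\kappa r$, where $\kappa=1/\sqrt2$ if $q$ is an odd power of $2$ and $\kappa=1/\sqrt3$ otherwise. In both cases our hypothesis gives $d\leq(1-\kappa)q$. By Theorem~\ref{three bounds}(b),
\begin{align*}
\kappa q-1\leq q-1-d&\leq(\nu+1)(q-1-\lambda)\\
&\leq(\kappa r+1)\left(r-2+\frac1{r+1}\right)=\kappa q-(2\kappa-1)r-2+\frac{\kappa r+1}{r+1}.
\end{align*}
The last expression is less than $\kappa q-1$ because $1/2<\kappa<1$. This is a contradiction.

Thus $\nu=\mu=r$. In particular, $r$ is an integer, and $r\geq3$. As $d/(r+1)<r$, the hypothesis $N\geq d\lambda$ implies that
\begin{equation}\label{many}
N>d(q-r+1)-r.
\end{equation}
If $d'\geq d+1$, then \eqref{linear} and \eqref{counts} give $N\leq s_1\leq d(q-r+1)-r$, contrary to \eqref{many}. If $d'\leq d-1$, they give
\[
2N\leq s_1+s'=(d+d')(q-r+1)\leq(2d-1)(q-r+1).
\]
This also contradicts \eqref{many}, since $q-r+1\geq2r$. Hence $d'=d$.
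\end{proof}

\begin{proof}[Proof of Theorem~\ref{component}]
By Lemma~\ref{balanced} and \eqref{linear}, the number $q=r^2\geq9$ is a square and
\[
s_1=d(q-r+1).
\]
Since $(r+1)s_1=d(r^3+1)$, inequality \eqref{refined} takes the form
\[
0\leq s_2-s_1\leq d(d-r-1).
\]
So the integer $u=d-r-1$ is non-negative. If $u=0$, then $s_2=s_1$, which means that every $m_P$ is $0$ or $1$. In that case $N=s_1=r^3+1$, and $C$ is Hermitian by Theorem~\ref{HSTV}.

It remains to rule out $u\geq1$. In this case, the hypothesis $d\leq q/3$ says that
\begin{equation}\label{u range}
3\leq3u\leq r^2-3r-3,
\end{equation}
so $r\geq5$. We estimate the genus $g$ of $X$ from above and its number of points from below.

The genus of $X$ is at most the arithmetic genus of $\Ct$. By Lemma~\ref{geometry}(b) and \eqref{square},
\[
2g-2\leq\Ct^2+(r-2)(H+H')\cdot\Ct\leq\frac{d^2-s_1}{r}+2(r-2)d.
\]
Define the real number $G$ by setting the right-hand side equal to $2G-2$. Substituting $d=r+1+u$ and $s_1=r^3+1+u(q-r+1)$, we find
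\begin{equation}\label{genus}
2Gr=r^3-r^2+u(q-r+1)+u^2=s_1-q-1+u^2.
\end{equation}

Next, the hypothesis $N\geq d\lambda$ reads $N\geq s_1-d/(r+1)$. So \eqref{counts} gives
\[
\#X(\F_q)\geq n\geq2N-s_1\geq s_1-\frac{2d}{r+1}.
\]
By \eqref{genus}, the right-hand side equals $q+1+A$, where
\[
A=2Gr-\Delta\qquad\text{and}\qquad\Delta=u^2+\frac{2d}{r+1}.
\]
Here $A>0$, because $q+1+A=d(r^3-1)/(r+1)\geq r^3-1$. Lemma~\ref{ihara} now says that
\[
4G^2q-4Gr\Delta+\Delta^2\leq G\,(q^2-q+2Gq-2Gr+\Delta).
\]
Discarding $\Delta^2$ and dividing by $G$, we obtain
\[
(r+1)\big(2Gr-(r^3-r^2)\big)\leq(4r+1)\Delta.
\]
By \eqref{genus}, the left-hand side is $u(r^3+1)+(r+1)u^2$. The right-hand side is less than $(4r+1)u^2+8d$. Since $d=r+1+u$, it follows that
\[
u\,(r^3-7-3ru)<8(r+1).
\]
But by \eqref{u range}, the left-hand side is at least $3r^2+3r-7$, which exceeds $8(r+1)$ for $r\geq5$. This contradiction shows that $u=0$.
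\end{proof}

\subsection{Unions of Hermitian curves}
What is left is to count the points on a union of Hermitian curves. The possible intersections of two such curves were classified by Kestenband \cite{Kestenband}. We need only the smallest case, which we treat directly using the basic facts on Hermitian forms found in \cite{Hirschfeld}.

\begin{lemma}\label{unions}
Let $q=r^2$ be a square. A union of $c\geq1$ distinct Hermitian curves has at most $cr^3+1$ rational points, with equality if and only if it is projectively equivalent over $\F_q$ to a curve of the form \eqref{pencil}.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_c$ be the Hermitian forms, and let $U_1,\dots,U_c$ be their sets of rational zeros in $\PP^2$. As a function on $\F_q^3\cong\F_r^6$, each $h_i$ is a quadratic form with values in $\F_r$. By the Chevalley--Warning theorem, any two of the $U_i$ meet. So each set after the first adds at most $r^3$ new points, proving the bound.

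The factors of \eqref{pencil} define Hermitian curves whose only common point, in pairs, is $[0:1:0]$. So \eqref{pencil} has exactly $cr^3+1$ rational points.

Conversely, suppose equality holds. All Hermitian curves are projectively equivalent, so we may assume that $c\geq2$. In every ordering, each $U_i$ after the first meets the union of its predecessors in exactly one point. Thus $U_1\cap U_2$ is a single point $P$. For $i>2$, the set $U_i$ meets both $U_1$ and $U_2$ but meets $U_1\cup U_2$ only once, necessarily at $P$. Hence $U_1\cap U_i=\{P\}$ for all $i\geq2$.

Fix $i\geq2$, and consider the $r+1$ members of the pencil of Hermitian forms spanned over $\F_r$ by $h_1$ and $h_i$. Each of the $r^4+r^2$ rational points other than $P$ lies on exactly one member. A form of rank three has $r^3+1$ rational zeros, and a form of rank two has $r^3+r^2+1$. Since $(r+1)r^3>r^4+r^2$, some member must have rank one, and so is a multiple of $\ell^{r+1}$ for a linear form $\ell$ over $\F_q$. After rescaling $h_i$, we therefore have
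\[
h_i=h_1+a_i\ell^{r+1}\qquad\text{for some non-zero }a_i\in\F_r.
\]
The line $\mathbb V(\ell)$ meets $U_1$ exactly in $U_1\cap U_i=\{P\}$. So it is the tangent line to $\mathbb V(h_1)$ at $P$, and does not depend on $i$. Finally, choose coordinates in which $h_1=x_0^{r+1}+x_1^rx_2+x_1x_2^r$ and $P=[0:1:0]$. We may then take $\ell=x_2$, and the union has the form \eqref{pencil} with $a_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the distinct irreducible components of $C$ over $\F_q$. Their degrees are at least two and add up to at most $d$. Suppose that exactly $c$ of them are Hermitian curves, where $c=0$ if $q$ is not a square. By Lemma~\ref{unions}, these contain at most
\[
cr^3+1=c(r+1)\lambda+1
\]
rational points in all. By Theorem~\ref{component}, any other component, say of degree $e$, has strictly fewer than $e\lambda$ rational points. Adding up gives $\#C(\F_q)\leq d\lambda+1$, which is \eqref{main bound}.

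Equality holds exactly when there are no other components, $d=c(r+1)$, and the union of the $c$ Hermitian curves has $cr^3+1$ rational points. By Lemma~\ref{unions}, this is equivalent to conditions (i), (ii) and (iii).
\end{proof}

\end{document}
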